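\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
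\newcommand{\sT}{\mathsf T}
\newcommand{\hV}{\widehat V}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sto}{\mathrm{Sto}}
\newcommand{\Endz}{\mathrm{Endl}_0}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{Topological Laplace Transform with Arbitrary Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu and Zhang proved that the topological Laplace transform identifies Stokes structures of exponential type with constructible sheaves on $\bbC$ whose cohomology vanishes. We remove all finiteness assumptions from this theorem, so that the exponents may form any subset of $\bbC$, even a dense one. Constructibility is then replaced by a form of endless continuability, the basic condition of resurgence theory.

We classify both sides by Stokes automorphisms along rays, and we show that our gradedness condition cannot be dropped on even one half-circle. The resulting category of sheaves is abelian and, over a field, closed under convolution.
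\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connection of exponential type has two Betti realizations (see \cite{KKP}). One is a co-Stokes structure $(\cL,\cL_<)$ on the circle of directions. The other is a constructible sheaf $\cF$ on the Borel plane $\bbC$ with $R\Gamma(\bbC,\cF)=0$. Yu and Zhang \cite[Theorem 1.1]{YZ} proved that the topological Laplace transform $\Phi$, whose stalks are
\begin{equation}\label{eq:Phi}
\Phi(\cL)_\xi=H^1(S^1,\cL_{<\xi}),
\end{equation}
is an equivalence between the two categories. Their coefficients form a field, their sheaves have finite rank, and there are finitely many exponents.

Resurgence theory \cite{Ecalle,CNP} does not fit in this setting. A Borel transform usually has infinitely many singularities, and their projections to $\bbC$ can be dense. Closed discrete sets of singularities do not suffice either, because singularities add under convolution and $\bbZ+\sqrt2\,\bbZ$ is not discrete. Kapranov and Soibelman \cite{KaSo} observe that resurgence calls for a notion of perverse sheaf with infinite, possibly dense, singularities, and they leave its construction open.

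In this paper we extend the theorem of Yu and Zhang to arbitrary ranks and arbitrary sets of exponents, keeping the formula \eqref{eq:Phi}. This gives such a notion for perverse sheaves with vanishing cohomology. The coefficient ring $k$ is any nonzero commutative ring of finite global dimension, for instance $\bbZ$ or a field.

\medskip
\paragraph*{\bfseries Topological Laplace transform}

Let $V=\bigoplus_{c\in\bbC}V_c$ be any graded $k$-module. It defines a filtered sheaf $(\hV,\hV_<)$ on $S^1$, whose sections are formal sums $\sum v_c$ in which the exponents $c$ tend to infinity in the directions of decay (see Notation \ref{not:model}). A \emph{co-Stokes structure} is a filtered sheaf on $S^1$ which is \emph{graded}, i.e.\ isomorphic to such a model, over every open half-circle.

We call a sheaf $\cF$ on $\bbC$ \emph{endless} if it has the following two properties:
\begin{enumerate}[wide,label=(E\arabic*)]
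\item A section over a connected open set is zero as soon as one of its germs is zero.
\item For all $x\in\bbC$, $s\in\cF_x$ and $R>0$, the germ $s$ can be continued along all but finitely many of the segments of length $R$ starting at $x$.
\end{enumerate}

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-main}
The functor $\Phi$ is an equivalence from the category $\Sto$ of co-Stokes structures with arbitrary exponents to the category $\Endz$ of endless sheaves $\cF$ with $R\Gamma(\bbC,\cF)=0$. Its quasi-inverse satisfies
\[
\cL_\theta/\cL_{<\xi,\theta}=H^1_c\big(\{x\in\bbC\mid \operatorname{Re}((x-\xi)e^{-i\theta})\ge0\},\cF\big),
\]
and the exponents of $\cL$ are the singular points of $\cF$.
\end{theorem}

The proof rests on a description of endless sheaves by cuts. A sheaf is endless if and only if its convolution with every ray is, up to a shift, a direct sum of constant sheaves on parallel rays (Propositions \ref{prop:cuts} and \ref{prop:converse}). The Radon transform turns such a direct sum into a grading over a half-circle.

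\medskip
\paragraph*{\bfseries Stokes data and local gradedness}

Both categories can be described by linear algebra.

\begin{theorem}[Theorem \ref{thm:data}]
The category $\Sto$ is equivalent to the category of $\bbC$-graded local systems on $S^1$ equipped with a Stokes automorphism for each ray, such that the ordered product of these automorphisms over every sector of opening less than $\pi$ converges to an automorphism.
\end{theorem}

The classical definition only asks for a grading locally on $S^1$. The next theorem shows that this is enough for closed discrete sets of exponents, and not in general.

\begin{theorem}[Theorem \ref{thm:discrete}, Proposition \ref{prop:counter}]\label{thm:intro-discrete}\leavevmode
\begin{enumerate}[wide]
\item Let $A\subset\bbC$ be closed and discrete. Then $\Phi$ is an equivalence from locally graded filtered sheaves with exponents in $A$ to sheaves with vanishing cohomology that are locally constant on $\bbC\setminus A$.
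\item There is a filtered sheaf $\cL$ whose exponents form a convergent sequence, which is graded over every open half-circle except one, and for which $\Phi(\cL)$ is not endless.
\end{enumerate}
\end{theorem}

The case of (1) where $k$ is a field and both $A$ and the rank are finite is \cite[Theorem 1.1]{YZ}. We do not use that theorem.

\medskip
\paragraph*{\bfseries Convolution}

\begin{theorem}[Theorems \ref{thm:abelian}, \ref{thm:convolution}]
The category $\Endz$ is closed under kernels and cokernels of sheaves. If $k$ is a field, it is also closed under additive convolution modulo constant sheaves. Convolution is exact in each variable, and vanishing cycles satisfy the Thom--Sebastiani formula.
\end{theorem}

Our results are topological. We do not construct a de Rham counterpart when there are infinitely many exponents.

\medskip
\paragraph*{\bfseries Related works}

For finitely many exponents, the passage from sheaves to Stokes structures is treated in \cite{Malgrange,KKP,Sabbah13,DHMS}, and the opposite passage in \cite{YZ}. Sabbah \cite[Part III]{Sabbah25} gives a variant of the latter and compares it directly with the Laplace transform of $D$-modules. Mochizuki \cite{Mochizuki} treats holonomic $D$-modules of arbitrary slopes, which again have finitely many exponents. Linear algebra descriptions in the finite case are given in \cite{GMV,KSS,KaSo}.

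Several of our tools are known. The invertibility of the Radon transform for general sheaves goes back to Tamarkin \cite{Tamarkin} and Gao \cite{Gao}. We include a short proof of the form we need (Lemma \ref{lem:inversion}). Our contribution is to determine which sheaves correspond to Stokes structures. The completion $\hV$ is modeled on the resurgent symbols of Candelpergher, Nosmas and Pham \cite{CNP}, and Proposition \ref{prop:cuts} is a sheaf-theoretic counterpart of their decomposition of a resurgent function along parallel cuts. A related use of the Novikov ring appears in \cite{Kuwagaki}. Infinite ordered products over rays, and their factorization, come from the wall-crossing formalism of Kontsevich and Soibelman \cite{KoSo08}, who apply it to closed one-forms in \cite{KoSo24}.

\section{Co-Stokes structures with arbitrary exponents}\label{sec:stokes}

In this section, we define co-Stokes structures and encode them as sheaves on a cylinder.

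All sheaves are sheaves of $k$-modules, with no finiteness condition. For a locally closed set $Z$ and a module or complex $M$, we write $M_Z$ for the constant sheaf on $Z$ extended by zero. For a sheaf $\cF$, we write $\cF_Z$ for the extension by zero of $\cF|_Z$, and $\cF(Z)$ for $\Gamma(Z,\cF|_Z)$. We use the standard operations of \cite[Chapters II--III]{KS}, in particular base change and the projection formula. Recall that $Rf_!$ commutes with direct sums, and that a constant sheaf on a half-open interval or a closed half-line has no compactly supported cohomology.

\begin{notation}\label{not:model}
Put $\pr{x,\theta}=\operatorname{Re}(xe^{-i\theta})$ for $x\in\bbC$ and $\theta\in S^1$. Let $Y=S^1\times\bbR$, let $\varpi\colon Y\to S^1$ be the projection, and let $i_\xi(\theta)=(\theta,\pr{\xi,\theta})$. For a graded module $V=\bigoplus_{c\in\bbC}V_c$, put
\[
Z_c=\{(\theta,t)\in Y\mid t\le\pr{c,\theta}\},\qquad
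\cQ_V=\bigoplus_{c\in\bbC}(V_c)_{Z_c},\qquad
\hV=\varpi_*\cQ_V,
\]
and $\hV_{<\xi}=\ker(\hV\to i_\xi^*\cQ_V)$.
\end{notation}

The stalk of $\cQ_V$ at $(\theta,t)$ is $V^{\theta,t}=\bigoplus_{\pr{c,\theta}\ge t}V_c$. A section of $\hV$ over an open arc $I$ is a formal sum $\sum v_c$, with $v_c\in V_c$, such that
\begin{equation}\label{eq:finite}
\{c\mid v_c\ne0,\ \max\nolimits_{\theta\in J}\pr{c,\theta}\ge t\}\ \text{ is finite for all compact $J\subset I$ and all $t\in\bbR$.}
\end{equation}
Its germ at $\theta$ lies in $\hV_{<\xi}$ if and only if $\pr{c,\theta}<\pr{\xi,\theta}$ for every nonzero term $v_c$. If $\{c\mid V_c\neq0\}$ is bounded, then $\hV$ is the constant sheaf $V$. In particular, for finitely many exponents we recover the local model of \cite{YZ}.

\begin{definition}
A \emph{filtered sheaf} is a sheaf $\cL$ on $S^1$ with subsheaves $\cL_{<\xi}$ for $\xi\in\bbC$. Morphisms must preserve these subsheaves. A filtered sheaf is \emph{graded} over an open arc if it is isomorphic there to some $(\hV,\hV_<)$. It is \emph{locally graded} if such arcs cover $S^1$. It is a \emph{co-Stokes structure} if it is graded over every open half-circle.
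\end{definition}

Let $\cL$ be locally graded. Following \cite{YZ}, let $\cG\subset\varpi^*\cL$ be the subsheaf whose stalk at $i_\xi(\theta)$ is $\cL_{<\xi,\theta}$, and put $\cQ=\varpi^*\cL/\cG$. These are well defined because, in the model, $\varpi^*\hV\to\cQ_V$ is surjective and its kernel has the prescribed stalks. The model also shows that $\cL=\varpi_*\cQ$ and $\cL_{<\xi}=\ker(\cL\to i_\xi^*\cQ)$.

Hence $\cL\mapsto\cQ$ is an equivalence between locally graded filtered sheaves and sheaves on $Y$ that are of the form $\cQ_V$ locally over $S^1$. The same holds over any open arc. We pass freely between $\cL$ and $\cQ$.

Put $\cL_{\le c}=\varpi_*\Gamma_{Z_c}\cQ$. In the model, its sections over $I$ are the sums whose nonzero terms $v_b$ satisfy $\pr{b-c,\cdot}\le0$ on $I$. For $b\ne c$ this inequality is strict, since $I$ is open. So $\hV_{\le c}=V_c\oplus\hV_{<c}$, and
\[
\gr_c\cL=\cL_{\le c}/\cL_{<c}
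\]
is a local system with fiber $V_c$, functorial in $\cL$. The \emph{exponents} of $\cL$ are the $c$ with $\gr_c\cL\neq0$.

\begin{lemma}\label{lem:acyclic}
If $\cL$ is locally graded, then $R^j\varpi_*\cQ=0$ for $j>0$.
\end{lemma}

\begin{proof}
It suffices to prove $H^j(J\times\bbR,\cQ_V)=0$ for $j>0$ and compact arcs $J$ of length at most $\pi/3$. For $n\geq1$, the set $J_{c,n}=\{\theta\in J\mid\pr{c,\theta}\ge-n\}$ is a union of at most two closed intervals, and
\[
H^j(J\times[-n,n],\cQ_V)=\bigoplus_cH^j(J_{c,n},V_c).
\]
This vanishes for $j>0$. By \cite[Proposition 2.7.1]{KS}, it remains to check the Mittag-Leffler condition for $j=0$.

If $J_{c,n}$ is empty or connected, then $H^0(J_{c,m},V_c)\to H^0(J_{c,n},V_c)$ is onto for all $m\ge n$. Otherwise $\pr{c,\cdot}$ attains its minimum $-|c|$ in $J$, so it is at most $-|c|/2$ on $J$. Then $|c|\le2n$, and $J_{c,m}=J$ for all $m\ge2n$. Thus the image at level $n$ is the same for all $m\ge2n$.
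\end{proof}

\section{Endless sheaves}

In this section, we introduce the sheaves on the Borel plane and study their restrictions to lines.

\begin{definition}
A sheaf on $\bbC$ is \emph{endless} if it satisfies (E1) and (E2). Here $s\in\cF_x$ \emph{can be continued along} $[x,y]$ if it is the germ of an element of $\cF([x,y])$.
\end{definition}

Condition (E1) says that supports of sections are open. It therefore also holds for sections over any connected subset.

Let $\cF$ be endless and $s\in\cF_x$. The \emph{star} $\Sigma(s)$ is the set of $y$ such that $s$ can be continued along $[x,y]$. A section over $[x,y]$ extends to a convex open neighborhood, and by (E1) any two such extensions of $s$ agree on their common domain. So $\Sigma(s)$ is open, and $s$ extends uniquely to it. By (E2), the complement of $\Sigma(s)$ is a locally finite union of closed rays $c+\bbR_{\ge0}(c-x)$ with distinct directions. We call these rays the \emph{cuts} of $s$. A \emph{singular point} of $\cF$ is the origin $c$ of a cut of some germ.

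\begin{example}
Let $\varphi$ be a holomorphic germ at $0$ which is endlessly continuable in the sense of \cite[Definition 1.1]{KaSa}. This means that for every $L$ there is a finite set $\Omega_L$ such that $\varphi$ continues along every path of length less than $L$ that avoids $\Omega_L$ after its starting point. The analytic continuations of $\varphi$ span an endless subsheaf of $\mathcal O_\bbC$. Indeed, for a given continuation and a given $R$, only segments pointing at $\Omega_L$ can be obstructed, once $L$ is large.
\end{example}

\begin{example}
Let $\omega\ne0$ be a holomorphic one-form on a compact Riemann surface of genus at least two. Let $X$ be the universal cover with the zeros of $\omega$ removed, and let $f\colon X\to\bbC$ be a primitive of $\omega$. The sheaf $f_!k_X$ satisfies (E1) because $X$ is Hausdorff. A segment of length $R$ fails to lift from a given point only if its lift runs into one of the finitely many zeros at flat distance at most $R$. So $f_!k_X$ is endless. Its singular points are the values of the primitive at the zeros, and they are dense if the periods of $\omega$ are dense.
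\end{example}

\begin{lemma}\label{lem:line}
Let $\cF$ be endless, let $\ell\subset\bbC$ be a line, and let $j\colon P\hookrightarrow\bbC$ be one of the two open half-planes bounded by $\ell$. Then $\cF^P=(j_*j^*\cF)|_\ell$ is a constant sheaf, and there is an exact sequence
\[
0\longrightarrow\cF|_\ell\longrightarrow\cF^P\longrightarrow\bigoplus_{c\in\ell}(V_c)_{\{c\}}\longrightarrow0,\qquad V_c=\cF^P_c/\cF_c.
\]
\end{lemma}

We call $V_c$ the module of \emph{vanishing cycles} of $\cF$ at $c$.

\begin{proof}
Discs and half-discs are connected. So (E1) implies that $\cF|_\ell\to\cF^P$ is injective and that sections of $\cF^P$ have open support.

Represent a germ of $\cF^P$ at $c$ by $s\in\cF(D\cap P)$, where $D$ is a disc centered at $c$, and choose $x\in D\cap P$. The star $\Sigma(s_x)$ contains $D\cap P$, and each of its cuts meets $\ell$ at most once. So it contains all but finitely many points $y\in D\cap\ell$. At each such $y$, the germ of $s$ in $\cF^P_y$ comes from some $s'\in\cF_y$. Thus local sections of the cokernel have discrete support, and the cokernel is the direct sum of its stalks.

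Fix one such pair $(y,s')$. Each cut of $s'$ is contained in $\ell$ or disjoint from $\ell$. By local finiteness, $\Sigma(s')$ contains $N\setminus\ell$ for some neighborhood $N$ of $\ell$. Hence $s'$ defines a global section of $\cF^P$. It agrees with $s$ at $y$, hence on $D\cap\ell$. So $\cF^P(\ell)\to\cF^P_c$ is surjective. It is injective because supports are open and closed. Therefore $\cF^P$ is constant.
\end{proof}

\section{Radon transform and convolution with a ray}

In this section, we collect the computations of kernels used in the proof.

\begin{notation}
For $y=(\theta,t)\in Y$, let $H_y=\{x\in\bbC\mid\pr{x,\theta}\ge t\}$, and let $\ell_y$ be its boundary. Let $p\colon\bbC\times S^1\to\bbC$ be the projection, and define $q\colon\bbC\times S^1\to Y$ by $q(\xi,\theta)=i_\xi(\theta)$. The map $q$ is a trivial $\bbR$-bundle with fibers $\ell_y$. A \emph{direction} is a complex number $u$ with $|u|=1$. We put
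\[
I_u=\{\theta\mid\pr{u,\theta}<0\},\qquad\rho_c=c+\bbR_{\ge0}u,\qquad\cE_{V,u}=\bigoplus_{c\in\bbC}(V_c)_{\rho_c}.
\]
Let $\sR\colon D^b(\bbC)\to D^b(Y)$, $\sS\colon D^b(Y)\to D^b(\bbC)$ and $\sT_u\colon D^b(\bbC)\to D^b(\bbC)$ be given by pullback followed by direct image with proper supports, along the correspondences $\{x\in H_y\}$, $\{\xi\in\ell_y\}$ and $\{b\in\rho_x\}$ respectively. Thus
\[
(\sR\cF)_y=R\Gamma_c(H_y,\cF),\qquad\sS=Rp_*q^*,\qquad(\sT_u\cF)_b=R\Gamma_c(b-\bbR_{\ge0}u,\cF).
\]
\end{notation}

A complex on $\bbC$ is \emph{constant} if it is isomorphic to $M_\bbC$ for some $M\in D^b(k)$. As $\bbC$ is contractible, constant complexes form a triangulated subcategory. The functor $\sR$ annihilates them.

\begin{lemma}\label{lem:inversion}\leavevmode
\begin{enumerate}[wide]
\item For $\cF\in D^b(\bbC)$, there is a natural morphism $\sS\sR\cF[1]\to\cF$ with constant cone.
\item For a locally graded $\cL$, there is a natural isomorphism $\sR\sS\cQ[1]\simeq\cQ$.
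\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel of $\sS\sR$ is the direct image $K$ of the constant sheaf under the proper map
\[
\{(x,\xi,\theta)\mid\pr{x-\xi,\theta}\ge0\}\longrightarrow\bbC\times\bbC.
\]
Off the diagonal $\Delta$, the fibers are closed half-circles. Over $\Delta$, the map is a trivial circle bundle. So there is a distinguished triangle $k_{\bbC\times\bbC}\to K\to k_\Delta[-1]$. The transform with kernel $k_{\bbC\times\bbC}$ takes values in constant complexes, which proves (1).

(2) The kernel of $\sR\sS$ has stalk $R\Gamma_c(\ell_y\cap H_{y'},k)$ at $y=(\theta,t)$, $y'=(\theta',t')$. The intersection is a closed half-line or is empty, except over the disjoint closed sets
\[
N_+=\{\theta=\theta',\ t\ge t'\},\qquad N_-=\{\theta=\theta'+\pi,\ t\le-t'\},
\]
where it forms a trivial $\bbR$-bundle. So the kernel is $(k_{N_+}\oplus k_{N_-})[-1]$.

The restriction of $\cQ$ to a fiber of $\varpi$ is a direct sum of sheaves $M_{(-\infty,a]}$. Their compactly supported cohomology vanishes on $(-\infty,-t']$ and on $(t',\infty)$. Hence $N_-$ contributes zero, and restriction from $N_+$ to the diagonal gives the required isomorphism.
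\end{proof}

\begin{lemma}\label{lem:ray}
Let $\cF\in D^b(\bbC)$, let $u$ be a direction, and let $V$ be a graded module. Then $\sR\cF[1]\simeq\cQ_V$ over $I_u\times\bbR$ if and only if $\sT_u\cF[1]\simeq\cE_{V,u}$.
\end{lemma}

\begin{proof}
The map $(b,\theta,r)\mapsto(b-ru,q(b,\theta))$ is a homeomorphism from $\bbC\times I_u\times\bbR_{\ge0}$ to the part of $\{x\in H_y\}$ over $I_u\times\bbR$. Hence $\sR\cF\simeq Rq_!p^*\sT_u\cF$ over $I_u\times\bbR$. Moreover, $q$ maps $\rho_c\times I_u$ homeomorphically onto $Z_c\cap(I_u\times\bbR)$. So $Rq_!p^*\cE_{V,u}\simeq\cQ_V$ there. This proves the ``if'' part.

Conversely, the set $\{\theta\in I_u\mid\pr{x-\xi,\theta}\ge0\}$ equals $I_u$ when $\xi\in\rho_x$. Otherwise it is empty or a half-open interval. Computing the kernel as before gives
\[
\sS\big((\sR\cF)_{I_u\times\bbR}\big)\simeq\sT_u\cF[-1].
\]
Apply this to $\cF[1]$ and to $\bigoplus_c(V_c)_{\{c\}}$. The images of the latter under $\sR$ and $\sT_u$ are $\cQ_V$ and $\cE_{V,u}$, and the ``only if'' part follows.
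\end{proof}

\section{From endless sheaves to co-Stokes structures}

In this section, we decompose an endless sheaf along parallel cuts and construct the functor $\Psi$.

\begin{proposition}\label{prop:cuts}
Let $\cF$ be endless and let $u$ be a direction. Choose a side of each line parallel to $u$, and let $V_c$ be the corresponding vanishing cycles. Then $\sT_u\cF[1]\simeq\cE_{V,u}$.
\end{proposition}

\begin{proof}
By (E1), $\cF$ has no nonzero compactly supported section on a closed half-line. For any sheaf, $\cH^j\sT_u$ vanishes for $j\geq 2$ by dimension. So $\cE=\sT_u\cF[1]$ is a sheaf, and the functor $\cH^1\sT_u$ is right exact.

Let $\ell$ be a line parallel to $u$. By base change, $\cE_\ell=\sT_u(\cF_\ell)[1]$. The functor $\sT_u$ annihilates constant sheaves on $\ell$, so Lemma \ref{lem:line} gives
\[
\cE_\ell\simeq\bigoplus_{c\in\ell}(V_c)_{\rho_c}.
\]

We claim that every germ of $\cE$ at a point $b\in\ell$ is the germ of a section supported in $\ell$. Granting this, the natural maps $\Gamma_\ell\cE\to\cE_\ell$ and $\bigoplus_\ell\Gamma_\ell\cE\to\cE$ are isomorphisms on stalks, where the sum runs over all lines parallel to $u$. The proposition follows.

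To prove the claim, choose coordinates in which $u=1$ and $\ell=\bbR$. The sheaf $\cF$ is a quotient of a direct sum of sheaves $k_U$, where $U=(a_0,a_1)\times(y_0,y_1)$ is a bounded open rectangle. Since $\cH^1\sT_u$ is right exact and commutes with direct sums, it suffices to treat a germ coming from $\cH^1\sT_u(k_U)_b$ through a section $s\colon k_U\to\cF$.

This stalk is zero unless $U$ meets $\ell$. So choose $x\in U\cap\ell$, and choose $a>\max(a_1,b)$. The cuts of $s_x$ not contained in $\ell$ form a closed set disjoint from $\ell$. Hence, for small $\epsilon>0$, the star $\Sigma(s_x)$ contains
\[
U'=U\cup\big((a_0,a)\times((-\epsilon,\epsilon)\setminus\{0\})\big),
\]
and $s$ factors through $k_{U'}$. If $b'\notin\ell$ is close to $b$, then $(b'-\bbR_{\ge0})\cap U'$ is empty or a half-open interval. Therefore $\cH^1\sT_u(k_{U'})$ is supported in $\ell$ near $b$. This proves the claim.
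\end{proof}

\begin{definition}\label{def:Psi}
Let $\cF$ be endless. By Proposition \ref{prop:cuts} and Lemma \ref{lem:ray}, $\cQ=\sR\cF[1]$ is a sheaf of the form $\cQ_V$ over every open half-circle. We let $\Psi(\cF)$ be the corresponding co-Stokes structure.
\end{definition}

The fiber of $\gr_c\Psi(\cF)$ is isomorphic to the module of vanishing cycles at $c$. Up to isomorphism, this module is therefore independent of the half-plane used to define it.

\section{From co-Stokes structures to endless sheaves}

In this section, we show that the topological Laplace transform of a co-Stokes structure is endless and has vanishing cohomology.

\begin{definition}
The \emph{topological Laplace transform} of a locally graded filtered sheaf $\cL$ is $\Phi(\cL)=\sS\cG[1]=Rp_!q^!\cG$.
\end{definition}

This is the formula of \cite{YZ}, with $\bbC^*$ identified with $Y$ by the logarithm.

\begin{lemma}\label{lem:Phi}
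Let $\cL$ be locally graded.
\begin{enumerate}[wide]
\item $\Phi(\cL)$ is a sheaf, with stalks $H^1(S^1,\cL_{<\xi})$.
\item $R\Gamma(\bbC,\Phi(\cL))=0$.
\item There is a natural morphism $\sS\cQ\to\Phi(\cL)$ with constant cone, and a natural isomorphism $\sR\Phi(\cL)[1]\simeq\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stalk at $\xi$ is $R\Gamma(S^1,\cL_{<\xi})[1]$, so we must show that $\cL_{<\xi}$ has no nonzero global section $s$. Locally $s$ is a formal sum, so its support is open and closed. If $s\ne0$, all its germs are therefore nonzero.

View $s$ as a section of $\cQ$, and let $h(\theta)$ be the largest $t$ with $s_{(\theta,t)}\ne0$. By \eqref{eq:finite}, $h$ is locally the maximum of finitely many functions $\pr{c,\cdot}$. The continuous function $h-\pr{\xi,\cdot}$ is negative. At a point where it is maximal, some function $\pr{c-\xi,\cdot}$ has a negative local maximum. This is impossible.

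(2) As $q$ and $\varpi$ are trivial $\bbR$-bundles, we have $R\Gamma(\bbC,\sS\cG)=R\Gamma(Y,\cG)$ and $R\varpi_*\varpi^*\cL=\cL$. By Lemma \ref{lem:acyclic}, $\cL\to R\varpi_*\cQ$ is an isomorphism. Hence $R\varpi_*\cG=0$, and (2) follows.

(3) Apply $\sS$ to $0\to\cG\to\varpi^*\cL\to\cQ\to0$. The complex $\sS\varpi^*\cL$ is constant by base change, which gives the morphism. Now apply $\sR$ and use Lemma \ref{lem:inversion}(2).
\end{proof}

\begin{proposition}\label{prop:converse}
Let $\cF$ be a sheaf on $\bbC$. Suppose that for every direction $u$ there is a graded module $V$ with $\sT_u\cF[1]\simeq\cE_{V,u}$. Then $\cF$ is endless.
\end{proposition}

\begin{proof}
Fix $u$. For a compact convex set $K$, put $K^u=K-\bbR_{\ge0}u$. The map $K\times\bbR_{\ge0}\to K^u$, $(b,r)\mapsto b-ru$, is proper with nonempty convex fibers. Hence
\[
R\Gamma_c(K^u,\cF)[1]\simeq R\Gamma(K,\sT_u\cF)[1]\simeq R\Gamma(K,\cE_{V,u})=\bigoplus_{c\in K^u}V_c.
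\]
Under these isomorphisms, restriction to a smaller $K$ is the projection onto the corresponding summands.

Let $B$ be a point or a compact segment orthogonal to $u$, let $R>0$, and take $K=B+[0,R]u$. Then $K\setminus B=K^u\setminus B^u$. So $R\Gamma_c(K\setminus B,\cF)$ is $\bigoplus_{c\in K\setminus B}V_c$ placed in degree one. We obtain an exact sequence
\begin{equation}\label{eq:obstruction}
0\longrightarrow\cF(K)\longrightarrow\cF(B)\overset{\delta}{\longrightarrow}\bigoplus_{c\in K\setminus B}V_c,
\end{equation}
compatible with shrinking $B$.

Taking $B$ to be a point shows that continuation along a segment is unique. So a section over a disc vanishes if one of its germs does, which gives (E1).

Now let $s\in\cF_x$. Extend $s$ to a closed disc $D$ centered at $x$, and let $B$ be the diameter orthogonal to $u$. Only finitely many components of $\delta(s|_B)$ are nonzero. So there is $\epsilon>0$, smaller than the radius of $D$, such that none of their indices $c$ has distance in $(0,\epsilon]$ from the line $x+\bbR u$. Apply \eqref{eq:obstruction} to the compact subsegments of $x\pm(0,\epsilon]iu$. By uniqueness the resulting sections glue, and $s$ extends to the two strips
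\[
x\pm(0,\epsilon]iu+[0,R]u.
\]
By (E1), these extensions agree with $s$ on $D$.

If $u'\ne u$ is close to $u$, the segment $(x,x+Ru']$ lies in one of the strips. Thus every direction has a punctured neighborhood of directions along which $s$ can be continued for length $R$. Compactness of the circle gives (E2).
\end{proof}

\section{The topological Laplace transform is an equivalence}

In this section, we prove that $\Phi$ and $\Psi$ are quasi-inverse.

\begin{lemma}\label{lem:unit}
Let $\cF\in D^b(\bbC)$, and suppose that $\sR\cF[1]$ is the sheaf $\cQ$ attached to a locally graded $\cL$. Then there is a distinguished triangle
\[
R\Gamma(\bbC,\cF)_\bbC\longrightarrow\cF\longrightarrow\Phi(\cL)\overset{+1}{\longrightarrow},
\]
in which the second arrow is natural in $\cF$.
\end{lemma}

\begin{proof}
Lemmas \ref{lem:inversion}(1) and \ref{lem:Phi}(3) give morphisms $\sS\cQ\to\cF$ and $\sS\cQ\to\Phi(\cL)$ with constant cones. For every $M\in D^b(k)$, we have
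\[
\Hom(M_\bbC,\Phi(\cL))=\Hom\big(M,R\Gamma(\bbC,\Phi(\cL))\big)=0.
\]
So the second morphism factors uniquely through the first. The resulting map $\cF\to\Phi(\cL)$ is natural by uniqueness. By the octahedral axiom, its fiber is a constant complex $M_\bbC$. Taking global sections gives $M\simeq R\Gamma(\bbC,\cF)$.
\end{proof}

\begin{theorem}\label{thm:main}
The functors $\Phi\colon\Sto\to\Endz$ and $\Psi\colon\Endz\to\Sto$ are quasi-inverse equivalences. The exponents of $\cL$ are the singular points of $\Phi(\cL)$.
\end{theorem}

\begin{proof}
Let $\cL\in\Sto$. By Lemma \ref{lem:Phi}, $\cF=\Phi(\cL)$ is a sheaf with vanishing cohomology and $\sR\cF[1]\simeq\cQ$. It is endless by Lemma \ref{lem:ray} and Proposition \ref{prop:converse}. The isomorphism $\sR\cF[1]\simeq\cQ$ then says that $\Psi\Phi\simeq\mathrm{id}$. Lemma \ref{lem:unit} gives $\mathrm{id}\simeq\Phi\Psi$ on $\Endz$.

If $c$ is the origin of a cut of a germ $s$, then $\Sigma(s)$ contains an open half-disc centered at $c$, on the side opposite to the cut. The restriction of $s$ to it is a nonzero vanishing cycle. Conversely, let a section $s$ on a half-disc centered at $c$ represent a nonzero vanishing cycle, and let $x$ be a point of the half-disc. Then $\Sigma(s_x)$ contains $[x,c)$ but not $c$. So the singular points are the points with nonzero vanishing cycles. By the remark following Definition \ref{def:Psi}, these are the exponents.
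\end{proof}

\begin{remark}
For an endless sheaf $\cF$ with arbitrary cohomology, Lemma \ref{lem:unit} gives an exact sequence
\[
0\longrightarrow H^0(\bbC,\cF)_\bbC\longrightarrow\cF\longrightarrow\Phi\Psi(\cF)\longrightarrow H^1(\bbC,\cF)_\bbC\longrightarrow0.
\]
Thus every endless sheaf is determined by its co-Stokes structure up to constant sheaves.
\end{remark}

\section{Stokes data}

In this section, we classify co-Stokes structures by matrices. We then compare gradedness over half-circles with local gradedness.

\subsection{Matrices and lateral splittings}

A \emph{sector} is a nonempty arc $C$ of directions of length less than $\pi$, ordered counterclockwise. It may be a single point, and it may or may not contain its endpoints. Put $I_C=\bigcap_{u\in\overline C}I_u$. Every open arc of length at most $\pi$ equals $I_C$ for a unique closed sector $C$. We write $a\prec_Cb$ if $b-a\in\bbR_{>0}C$. This is a strict partial order on $\bbC$.

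\begin{definition}
A \emph{$C$-matrix} $g\colon V\to V'$ is a family of linear maps $g_{ba}\colon V_a\to V'_b$, zero unless $a=b$ or $a\prec_Cb$, such that $\{b\mid g_{ba}v\ne0\}$ is closed and discrete for every $v\in V_a$.
\end{definition}

For a compact $J\subset I_C$, there is $\delta>0$ with $\pr{z,\theta}\le-\delta|z|$ for all $z\in\bbR_{>0}C$ and $\theta\in J$. It follows that a $C$-matrix acts on each $V^{\theta,t}$ with $\theta\in I_C$, by discarding the components outside the half-plane. It also follows that a product of $C$-matrices is a $C$-matrix.

Let $U(C)$ be the group of $C$-matrices $V\to V$ that have identity diagonal and are invertible as $C$-matrices. A net $g_i$ \emph{converges} to $g$ if, for all $\theta\in I_C$, $t\in\bbR$ and $w\in V^{\theta,t}$, we eventually have $g_iw=gw$.

\begin{lemma}\label{lem:matrices}
For a closed sector $C$, the filtered morphisms $\hV\to\widehat{V'}$ over $I_C$ are the $C$-matrices. The induced map on $\gr$ is the diagonal part.
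\end{lemma}

\begin{proof}
A morphism $\cQ_V\to\cQ_{V'}$ over $I_C\times\bbR$ is a family of linear maps $V_a\to\widehat{V'}_{\le a}(I_C)$. We have $\pr{b-a,\cdot}\le0$ on $I_C$ if and only if $b-a\in\bbR_{\ge0}C$. For sums over such $b$, the estimate above shows that \eqref{eq:finite} holds exactly when the set of indices is closed and discrete.
\end{proof}

If $u$ is an endpoint of $C$, let $g^{(u)}$ be obtained from $g$ by keeping only the entries with $b-a\in\bbR_{\ge0}u$. This ray is a face of the cone $\bbR_{\ge0}\overline C$, so $(gh)^{(u)}=g^{(u)}h^{(u)}$.

Let $\cL\in\Sto$. A \emph{splitting} over an arc $I$ is a filtered isomorphism $\sigma\colon\hV|_I\to\cL|_I$ inducing the identity on $\gr$, where $V_c=\gr_c\cL(I)$. The splittings over $I_u$ form a torsor under $U(\{u\})$. Below, $u<u'$ means that $u'=e^{i\alpha}u$ with $0<\alpha<\pi$.

\begin{lemma}\label{lem:lateral}
There is a unique splitting $\sigma_u^+$ over $I_u$ such that $(\sigma'^{-1}\sigma^+_u)^{(u)}=1$ for every $u'>u$ and every splitting $\sigma'$ over $I_{u'}$. Likewise there is a unique $\sigma_u^-$ with this property for $u'<u$. Every morphism of co-Stokes structures is diagonal with respect to the splittings $\sigma_u^+$, and with respect to the splittings $\sigma_u^-$.
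\end{lemma}

\begin{proof}
Let $\sigma$ be a splitting over $I_u$. Two choices of $(u',\sigma')$ differ by a matrix for a sector not containing $u$. So $h=(\sigma'^{-1}\sigma)^{(u)}\in U(\{u\})$ is independent of the choice, and $\sigma h^{-1}$ is the unique splitting with the required property.

The matrix $m$ of a morphism in the splittings $\sigma_u^+$ satisfies $m=m^{(u)}$. On $I_u\cap I_{u'}$ we can write $m=g_1m'g_2$, where $m'$ is a $\{u'\}$-matrix and $g_1^{(u)}=g_2^{(u)}=1$. Hence $m=m'^{(u)}$, which is diagonal. The case of $\sigma^-_u$ is symmetric.
\end{proof}

\subsection{The classification}

\begin{definition}
A \emph{Stokes datum} consists of local systems $\cV_c$ on $S^1$ for $c\in\bbC$, and an element $S_u\in U(\{u\})$ of the group attached to $\bigoplus_c\cV_c(I_u)$ for each direction $u$, subject to the following condition. For each sector $C$, the products $S_{u_m}\cdots S_{u_1}$ converge to an element of $U(C)$ as the finite set $\{u_1<\dots<u_m\}\subset C$ grows. Here all modules are identified by restriction to $I_C$. A morphism of Stokes data is a graded morphism of local systems commuting with every $S_u$.
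\end{definition}

\begin{theorem}\label{thm:data}
The assignment $\cV_c=\gr_c\cL$, $S_u=(\sigma_u^+)^{-1}\sigma_u^-$ is an equivalence from $\Sto$ to the category of Stokes data.
\end{theorem}

\begin{proof}
Let $C$ be a sector with endpoints $u\le u'$. Put $S_C=(\sigma_{u'}^{\epsilon'})^{-1}\sigma_u^{\epsilon}$, where $\epsilon=-$ exactly when $u\in C$, and $\epsilon'=+$ exactly when $u'\in C$. Put also $S_\emptyset=1$. By Lemmas \ref{lem:matrices} and \ref{lem:lateral}, we have $S_C\in U(C)$. By construction,
\begin{equation}\label{eq:factor}
S_{C}=S_{C_2}S_{C_1}\quad\text{if $C=C_1\sqcup C_2$ with $C_1$ before $C_2$.}
\end{equation}

\emph{Step 1: the ordered products converge to $S_C$.}
Fix $\theta\in I_C$ and $t$. We claim that, for $w\in V^{\theta,t}$ and $u\in\overline C$, we have $S_Dw=w$ for all sectors $D\subset\overline C\setminus\{u\}$ in a small neighborhood of $u$.

We may assume $w\in V_a$. Suppose that $D_0=\{u'\in\overline C\mid u'>u\}$ is nonempty. The vector $S_{D_0}w-w$ has finitely many components. So there is $u_1$ in the interior of $D_0$ such that, for each of their indices $b$, the direction of $b-a$ comes after $u_1$. Write $D_0=D_1\sqcup D_2$, where $D_1\subset(u,u_1]$ is an initial segment. Then
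\[
S_{D_1}w-w=S_{D_2}^{-1}S_{D_0}w-w.
\]
The indices on the left lie in $a+\bbR_{>0}D_1$, and those on the right lie in $a+\bbR_{>0}D_2$. So both sides vanish. Every sector in $(u,u_1]$ is a difference of two such initial segments, one of which may be empty. By \eqref{eq:factor}, the claim holds for sectors after $u$. For sectors before $u$, reverse the orientation and replace each $S_D$ by its inverse.

Now fix $w\in V^{\theta,t}$. For $u\in\overline C$, put
\[
w_u^-=S_{\{u'\in C\mid u'<u\}}w,\qquad w_u^+=S_{\{u'\in C\mid u'\le u\}}w.
\]
By the claim applied to $w_u^\pm$, we have $w_{u'}^\pm=w_u^+$ for $u'$ slightly after $u$, and $w_{u'}^\pm=w_u^-$ for $u'$ slightly before $u$. As $\overline C$ is compact, these are step functions with finitely many jumps. Since $w_u^+=S_uw_u^-$ for $u\in C$, every finite ordered product that includes the jumps sends $w$ to $S_Cw$.

\emph{Step 2: full faithfulness.}
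By Lemma \ref{lem:lateral}, a morphism $\cL\to\cL'$ is determined by its graded part, and this graded part commutes with every $S_u$. Conversely, a morphism $\psi$ of Stokes data commutes with every $S_C$ by Step 1. So the morphisms $\sigma'^-_u\psi(\sigma^-_u)^{-1}$ over the arcs $I_u$ glue.

\emph{Step 3: essential surjectivity.}
Given a Stokes datum, let $S_C$ be the limit of the ordered products. These limits satisfy \eqref{eq:factor}. Glue the models over the arcs $I_u$, using $S_{[u,u')}$ on $I_u\cap I_{u'}$ for $u<u'$. Three of these arcs meet only if their directions lie in a sector, so \eqref{eq:factor} is the cocycle condition.

We obtain a co-Stokes structure with splittings $\sigma_u$ such that $\sigma_{u'}^{-1}\sigma_u=S_{[u,u')}$. By Lemma \ref{lem:lateral}, $\sigma_u^-=\sigma_u$ and $\sigma_u^+=\sigma_uS_u^{-1}$. So its Stokes datum is the given one.
\end{proof}

\subsection{Closed discrete sets of exponents}

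\begin{theorem}\label{thm:discrete}
Let $A\subset\bbC$ be closed and discrete. Every locally graded filtered sheaf with exponents in $A$ is a co-Stokes structure, and the following categories are equivalent:
\begin{enumerate}[wide]
\item Locally graded filtered sheaves with exponents in $A$.
\item Sheaves on $\bbC$ with vanishing cohomology that are locally constant on $\bbC\setminus A$.
\item Families of local systems $(\cV_a)_{a\in A}$ on $S^1$, with arbitrary linear maps $\cV_a(I_u)\to\cV_b(I_u)$ for $a\ne b$, where $u=(b-a)/|b-a|$.
\end{enumerate}
The equivalence from (1) to (2) is $\Phi$.
\end{theorem}

\begin{proof}
Let $V$ be graded by $A$. For the order $\prec_C$, only finitely many points of $A$ lie between two given points. So every $C$-matrix with identity diagonal is invertible, by the geometric series.

Moreover, $U(C)=U(C')U(C'')$ whenever a sector $C$ is the union of two sectors $C'$ and $C''$. To see this, we may assume that they are disjoint. The equation $g=g'g''$ reads
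\[
g_{ba}=g'_{ba}+g''_{ba}+\sum_{a\prec_Cc\prec_Cb}g'_{bc}g''_{ca}\qquad(a\prec_Cb).
\]
Exactly one of $g'_{ba}$ and $g''_{ba}$ is allowed to be nonzero. So we can solve by induction on the number of points of $A$ between $a$ and $b$.

Suppose that $\cL$ is graded over two overlapping arcs $I_{C'}$ and $I_{C''}$, with $C'$ and $C''$ closed, whose union has length at most $\pi$. Then $C'$ and $C''$ meet, and the intersection of the two arcs is $I_{C'\cup C''}$. Factor the transition matrix as $\sigma'^{-1}\sigma''=g'g''$. The splittings $\sigma'g'$ and $\sigma''g''^{-1}$ then glue. If $\cL$ is locally graded, every open half-circle is a finite union of arcs over which $\cL$ is graded, because its closure is compact. The first assertion follows.

Let $\cL$ be as in (1). By Theorem \ref{thm:main}, the singular points of $\cF=\Phi(\cL)$ lie in $A$. If $D$ is an open disc disjoint from $A$ and $x\in D$, then $D$ lies in the star of every germ at $x$. So $\cF(D)\to\cF_x$ is bijective, and $\cF$ is as in (2).

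Conversely, let $\cF$ be as in (2). A section over a disc with one zero germ is supported in $A$. Each of its germs then extends by zero to a global section, so it vanishes. This gives (E1). A germ at $x$ can be continued along every segment avoiding $A\setminus\{x\}$. So $\cF$ is endless with singular points in $A$, and Theorem \ref{thm:main} identifies (1) with (2).

Finally, maps as in (3) are the off-diagonal entries of elements $S_u\in U(\{u\})$. Given $C$, $a\in A$, $\theta\in I_C$ and $t$, only finitely many $b\in A$ satisfy $a\prec_Cb$ and $\pr{b,\theta}\ge t$. So only finitely many $S_u$ contribute to the image of $V_a$ in $V^{\theta,t}$, and the ordered products converge. We conclude by Theorem \ref{thm:data}.
\end{proof}

Suppose that $k$ is a field and $A$ is finite. If $\cL$ has finite rank, then the stalks \eqref{eq:Phi} are finite dimensional. If $\cF$ has finite dimensional stalks, then so are its vanishing cycles. Thus Theorem \ref{thm:discrete} contains \cite[Theorem 1.1]{YZ}.

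\subsection{No half-circle can be omitted}

\begin{proposition}\label{prop:counter}
Put $c_0=1$ and $c_n=2^{-n}+(-1)^n4^{-n}i$ for $n\ge1$. There is a locally graded filtered sheaf $\cL$ with exponents $c_n$, and all $\gr_{c_n}\cL$ of rank one, which is graded over every open half-circle except $I=(-\pi/2,\pi/2)$. The sheaf $\Phi(\cL)$ is not endless.
\end{proposition}

\begin{proof}
Let $V$ have a basis $(e_n)_{n\ge0}$, with $e_n$ in degree $c_n$. The exponents are bounded, so $\hV$ is the constant sheaf $V$. Let $E_n$ send $e_n$ to $e_n+e_{n+1}$ and fix the other basis vectors. Then $E_n$ and $E_m$ commute unless $|n-m|=1$. Consider the automorphism
\[
g=\Big(\prod_{n\text{ odd}}E_n\Big)\Big(\prod_{n\text{ even}}E_n\Big)
\]
of $V$. Define $g_{<N}$ and $g_{\ge N}$ by keeping only the factors with $n<N$ and $n\ge N$ respectively.

The differences $c_n-c_{n+1}$ have positive real part, and their arguments tend to $0$. So $g$ is a filtered automorphism near $\theta=0$. Moreover, $g_{\ge N}$ is a filtered automorphism near any given compact subset of $I$, once $N$ is large. Define $\cL$ by cutting $\hV$ at $\theta=0$ and regluing by $g$. A section near $0$ is thus a pair $(w_-,w_+)$ with $w_+=gw_-$, where $w_-$ is used for $\theta\le0$ and $w_+$ for $\theta\ge0$.

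Suppose that $\cL$ is graded over $I$. Then $\cL_{\le c_0}(I)$ contains a nonzero section $(w_-,w_+)$. Letting $\theta\to-\pi/2$ shows that $w_-$ only involves $e_n$ with $\operatorname{Im}c_n\ge0$, that is, with $n$ even. Letting $\theta\to\pi/2$ shows that $w_+$ only involves $e_0$ and the $e_n$ with $n$ odd. Let $2m$ be the largest index occurring in $w_-$. Since $ge_{2j}=e_{2j}+e_{2j+1}+e_{2j+2}$, the vector $e_{2m+2}$ occurs in $w_+$. This is a contradiction. By Lemma \ref{lem:Phi}(3) and Definition \ref{def:Psi}, $\Phi(\cL)$ is therefore not endless.

Clearly $\cL$ is graded over every open half-circle not containing $0$. Let $I'=(a,a+\pi)\ne I$ contain $0$. If $a>-\pi/2$, choose a large even $N$. Then $g=g_{<N}g_{\ge N}$, and we absorb $g_{\ge N}$ into the trivialization over $(a,0]$. If $a<-\pi/2$, choose a large odd $N$. Then $g=g_{\ge N}g_{<N}$, and we absorb $g_{\ge N}$ into the trivialization over $[0,a+\pi)$.

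In both cases $\cL|_{I'}$ is obtained by gluing with $g_{<N}$. So it is the direct sum of a graded filtered sheaf and the restriction of a locally graded one with exponents $c_0,\dots,c_N$. It is graded by Theorem \ref{thm:discrete}.
\end{proof}

\section{Kernels, cokernels and convolution}

In this section, we use the equivalence to transfer operations from co-Stokes structures to endless sheaves. We write $V_c(\cF)$ for the vanishing cycles of $\cF$ at $c$, realized as a fiber of $\gr_c\Psi(\cF)$.

\begin{theorem}\label{thm:abelian}
The category $\Endz$ is closed under kernels and cokernels in the category of sheaves on $\bbC$, so it is abelian. The functor $\cF\mapsto\bigoplus_cV_c(\cF)$ is exact and faithful.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lateral}, a morphism $\cQ\to\cQ'$ in $\Sto$ is induced over each open half-circle by a graded map $V\to V'$. Its kernel and cokernel as sheaves on $Y$ are therefore graded over each open half-circle. So $\Sto$ is an abelian subcategory of the sheaves on $Y$, and $\gr$ is exact and faithful.

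By Lemma \ref{lem:acyclic}, a short exact sequence of sheaves $\cQ$ gives one of sheaves $\cL$, and hence one of sheaves $\cG$. By Lemma \ref{lem:Phi}(1), it then gives a short exact sequence of sheaves $\Phi(\cL)$. Thus $\Phi$ is an exact functor to the sheaves on $\bbC$, and we conclude by Theorem \ref{thm:main}.
\end{proof}

Now let $k$ be a field. Put $\cF*\cF'=R\,\mathrm{sum}_!(\cF\boxtimes\cF')$, and normalize it by
\[
\cF\circledast\cF'=\operatorname{cone}\big(R\Gamma(\bbC,\cF*\cF')_\bbC\longrightarrow\cF*\cF'\big)[1].
\]

\begin{theorem}\label{thm:convolution}
If $\cF,\cF'\in\Endz$, then $\cF\circledast\cF'\in\Endz$. The operation $\circledast$ is exact in each variable, and
\[
V_c(\cF\circledast\cF')\simeq\bigoplus_{a+b=c}V_a(\cF)\otimes V_b(\cF').
\]
\end{theorem}

\begin{proof}
Let $\star$ denote convolution with proper supports along the fibers of $\varpi$, as in \cite{Tamarkin}. The set
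\[
\{t_1\in\bbR\mid t_1\le\pr{x,\theta},\ t-t_1\le\pr{x',\theta}\}
\]
is a nonempty compact interval if $t\le\pr{x+x',\theta}$, and is empty otherwise. These sets form a proper family over the space of all $(x,x',\theta,t)$. Comparing kernels, we obtain
\[
\sR(\cF*\cF')\simeq\sR\cF\star\sR\cF',\qquad k_{Z_a}\star k_{Z_b}\simeq k_{Z_{a+b}}.
\]
The second formula gives $\cQ_V\star\cQ_{V'}\simeq\cQ_{V\otimes V'}$.

Let $\cQ=\sR\cF[1]$ and $\cQ'=\sR\cF'[1]$. Then $\cQ\star\cQ'$ is a sheaf, of the form $\cQ_{V\otimes V'}$ over every open half-circle. It defines a co-Stokes structure $\cL''$. Lemma \ref{lem:unit}, applied to $\cF*\cF'[1]$, gives $\cF\circledast\cF'\simeq\Phi(\cL'')$. This proves the first assertion and the formula.

Since $\cQ\star\cQ'$ is always concentrated in degree zero, $\star$ is exact in each variable on $\Sto$. The exactness of $\circledast$ follows from that of $\Phi$ and $\Psi$.
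\end{proof}

\end{document}
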